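\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bd}{\bar{\delta}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sol}[1]{\mathtt{solver}[#1]}
\newcommand{\tsol}[1]{\overline{\mathtt{solver}}[#1]}

\begin{document}

\title[A Short Convergence Proof for McKean-Vlasov FBSDEs]{A Short Convergence Proof for the Continuation Method for FBSDEs of McKean-Vlasov Type}
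\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the error bound of Chassagneux, Crisan and Delarue for their recursive Picard scheme for McKean-Vlasov forward-backward SDEs. We show that all the recursive calls remain in a ball, which reduces the propagation of the error to a linear inequality. The tree discretization is then handled by Bessel's inequality and a one-step Taylor expansion.

No assumption is added, and the conclusion is somewhat stronger: the discretization error has order one half in the time step, uniformly in the number of levels of the recursion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the numerical approximation of the master equation
\begin{equation}\label{eq pde}
\begin{split}
&\partial_t\cU+b(x,\cU,\nu)\cdot\partial_x\cU+\tfrac12\Tr\bigl[\partial^2_{xx}\cU\,a(x,\mu)\bigr]
+f\bigl(x,\cU,\sigma^\dagger(x,\mu)\partial_x\cU,\nu\bigr)\\
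&\quad+\int_{\R^d}\Bigl(\partial_\mu\cU(v)\cdot b\bigl(v,\cU(t,v,\mu),\nu\bigr)
+\tfrac12\Tr\bigl[\partial_v\partial_\mu\cU(v)\,a(v,\mu)\bigr]\Bigr)\ud\mu(v)=0
\end{split}
\end{equation}
on $[0,T)\times\R^d\times\cP_2(\R^d)$, with $\cU(T,\cdot)=g$. Unless indicated otherwise, $\cU$ and its derivatives are evaluated at $(t,x,\mu)$. Here $a=\sigma\sigma^\dagger$, $\nu$ is the image of $\mu$ under $v\mapsto(v,\cU(t,v,\mu))$, and $\partial_\mu$ is Lions' derivative, see \cite[Chap.~5]{CD}. The space $\cP_2(\R^d)$ of probability measures with finite second moment carries the Wasserstein distance $\cW_2$.

Write $[\xi]$ for the law of a random variable $\xi$. Equation \eqref{eq pde} is linked to the system
\begin{equation}\label{eq fbsde}
\begin{split}
\ud X_t&=b\bigl(X_t,Y_t,[X_t,Y_t]\bigr)\ud t+\sigma\bigl(X_t,[X_t]\bigr)\ud W_t,\\
\ud Y_t&=-f\bigl(X_t,Y_t,Z_t,[X_t,Y_t]\bigr)\ud t+Z_t\cdot\ud W_t,\qquad Y_T=g\bigl(X_T,[X_T]\bigr),
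\end{split}
\end{equation}
by the relation $Y_t=\cU(t,X_t,[X_t])$, see \cite[Proposition~2.2]{CCD15}.

Without mean field interaction, coupled systems can be solved by computing $\cU$ as a function of the state \cite{DM06,BZ}. For \eqref{eq fbsde} the state is infinite dimensional. Chassagneux, Crisan and Delarue \cite{CCD} therefore split $[0,T]$ into $N$ intervals of length $\delta$ and run $J$ Picard iterations on each, obtaining every terminal condition from a recursive call on the next interval. Their main theorem \cite[Theorem~7]{CCD} bounds the error for an abstract local solver. For a tree with time step $|\pi|$, they deduce the rate $(C\delta)^{J-1}+|\pi|^{1/2}\delta^{-1}$ \cite[Corollary~11]{CCD}. (We use the numbering of the arXiv version of March 2017.) The method is developed further in \cite{Angiuli}, and it has influenced the algorithm of \cite{MO} and the analysis in \cite{ASJ}. A posteriori estimates are given in \cite{RSZ}. We know of no other proof of these two results.

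Our purpose is to prove both of them more simply. The argument has three parts.
\begin{enumerate}
\item The error of a call depends on the size of its argument, and the size of the next argument depends on that error. In \cite{CCD} this feedback is followed through weighted sums of Picard errors and a nonlinear recursion. We take the worst error over a ball whose radius grows by a factor $e^{C\delta}$ per level. The calls stay in these balls, and the recursion is linear.
\item By Bessel's inequality, one backward step is $(1+C|\pi|)$-Lipschitz in $L^p$, $p\ge2$. Local errors thus add up, and no martingale estimate is needed for the backward component.
\item We check consistency along one reference path, which does not depend on the Picard iterates, and only in conditional mean. A single estimate, used for both $\partial_x\cU$ and $\partial_\mu\cU$, replaces the eight remainder terms of \cite[Lemma~9]{CCD}.
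\end{enumerate}
As by-products, the factor $\delta^{-1}$ disappears, and the boundedness assumption of \cite[Lemma~10]{CCD} is not needed once the mesh is fine enough. Two details of the printed statements call for care: the range of an auxiliary parameter $\beta$, and the dependence of a constant on the initial condition. They are discussed in Remarks \ref{re beta} and \ref{re xi}.

The algorithm and the assumptions are those of \cite{CCD}. We also borrow from that paper the estimate for a single Picard iteration and the square-root interpolation of a time step, both of which are proved again below. The use of Bessel's inequality is a form of the usual conditional variance bound on $Z$, see e.g. \cite{GL}. Combining stability with consistency is classical, see \cite{Cha} for BSDEs.

Section \ref{se algo} recalls the algorithm. Section \ref{se conv} proves its convergence, first for an abstract local solver and then for the tree. The appendix contains a routine estimate for the forward scheme and an example concerning $\beta$.

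\section{The algorithm for coupled forward backward systems}\label{se algo}

Let $W$ be a $d$-dimensional Brownian motion for a filtration $(\cF_t)$, with $\cF_0$ atomless. In \eqref{eq fbsde}, $X$ and $Z$ take values in $\R^d$ and $Y$ is real valued.

\medskip
\noindent\textbf{Assumptions.} Fix constants $\Lambda\ge1$ and $\alpha\ge1$. These lower bounds can always be met by enlarging the constants.

\smallskip
\noindent$(H0)$: The functions $b,\sigma,f,g$ are $\Lambda$-Lipschitz, and $|\sigma|\le\Lambda$.

\smallskip
\noindent$(H1)$: System \eqref{eq fbsde} is uniquely solvable from any initial time and any square integrable initial condition, and $\cU$ is a classical solution of \eqref{eq pde}. In particular, the lift $(t,x,\xi)\mapsto\cU(t,x,[\xi])$ is $C^1$ on $[0,T]\times\R^d\times L^2$, and the maps $x\mapsto\partial_x\cU$ and $v\mapsto\partial_\mu\cU(v)$ are $C^1$. Moreover, for $\mu=[\xi]$ and $\psi\in\{\cU,\partial_x\cU\}$,
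\begin{gather}
|\psi(t',x,\mu')-\psi(t,x,\mu)|\le\Lambda\cW_2(\mu,\mu')+\Lambda|t'-t|^{1/2}\bigl(1+|x|+\|\xi\|_2\bigr),\label{eq H1a}\\
|\partial_x\cU|,\ \ |\partial^2_{xx}\cU|,\ \ \|\partial_\mu\cU(\xi)\|_2,\ \ \|\partial_v\partial_\mu\cU(\xi)\|_2\ \le\ \Lambda,\label{eq H1b}\\
|\partial^2_{xx}\cU(t,x,\mu)-\partial^2_{xx}\cU(t,x',\mu)|\le\Lambda|x-x'|,\label{eq H1c}\\
|\partial_v\partial_\mu\cU(v)-\partial_v\partial_\mu\cU(v')|\le\Lambda\bigl(1+|v|^{2\alpha}+|v'|^{2\alpha}+\|\xi\|_2^{2\alpha}\bigr)^{1/2}|v-v'|.\label{eq H1d}
\end{gather}

\subsection{Description}

Let $N\ge2$, $J\ge1$, $\delta=T/N$ and $r_k=k\delta$. Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a grid containing the points $r_k$. Put $h_i=t_{i+1}-t_i$, $|\pi|=\max_ih_i$ and $\pi^k=\pi\cap[r_k,r_{k+1}]$. All the random variables below belong to $L^{2\alpha}$, and all the processes are adapted.

A \emph{local solver} $\tsol{k}(\fX,\eta,f)$ takes a process $\fX$ on $\pi^k$, an $\cF_{r_{k+1}}$-measurable variable $\eta$ and a driver $f$. It returns a pair $(\bar X,\bar Y)$ on $\pi^k$ with $\bar X_{r_k}=\fX_{r_k}$ and $\bar Y_{r_{k+1}}=\eta$. When $\eta$ and the driver vanish, $\bar Y=0$.

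The algorithm starts from $\sol{N}(\xi)=g(\xi,[\xi])$. For $k<N$ and $\xi\in L^{2\alpha}(\cF_{r_k})$, it computes
\begin{equation}\label{eq algo}
\begin{split}
(X^0,Y^0)&=\tsol{k}(\xi,0,0),\\
(X^j,Y^j)&=\tsol{k}\Bigl(X^{j-1},\ \sol{k+1}\bigl(X^{j-1}_{r_{k+1}}\bigr),\ f\Bigr),\qquad1\le j\le J,
\end{split}
\end{equation}
and returns $\sol{k}(\xi)=Y^J_{r_k}$.

\begin{example}[The tree]\label{ex tree}
Let $\varpi_i$ be a function of $W_{t_{i+1}}-W_{t_i}$ with finitely many values, such that $|\varpi_i|\le\Lambda$, $\E[\varpi_i]=0$ and $\E[\varpi_i\varpi_i^\dagger]=I_d$. Write $\E_t=\E[\,\cdot\,|\cF_t]$, and define the \emph{residual} of a pair of processes by
\[
\rho_i(X,Y)=\E_{t_i}[Y_{t_{i+1}}]-Y_{t_i}+h_if\Bigl(X_{t_i},Y_{t_i},h_i^{-1/2}\E_{t_i}[Y_{t_{i+1}}\varpi_i],[X_{t_i},Y_{t_i}]\Bigr).
\]
The local solver first solves the equations $\rho_i(\fX,\bar Y)=0$ backwards from $\eta$. Each is a contraction in $\bar Y_{t_i}$ when $2\Lambda h_i<1$. It then computes
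\begin{equation}\label{eq forward}
\bar X_{t_{i+1}}=\bar X_{t_i}+h_i\,b\bigl(\bar X_{t_i},\bar Y_{t_i},[\bar X_{t_i},\bar Y_{t_i}]\bigr)+h_i^{1/2}\sigma\bigl(\bar X_{t_i},[\bar X_{t_i}]\bigr)\varpi_i.
\end{equation}
\end{example}

\noindent\textbf{Notation.} We write $\|\cdot\|$ for the $L^{2\alpha}$ norm, and $\|V\|_*=\max_{t\in\pi^k}\|V_t\|$ for a process on $\pi^k$. We set
\[
u_t(\xi)=\cU(t,\xi,[\xi]),\qquad e_k(\xi)=\bigl\|\sol{k}(\xi)-u_{r_k}(\xi)\bigr\|,\qquad R_0=1+\sup_t|\cU(t,0,\delta_0)|,
\]
and $u(X)$ stands for the process $(u_t(X_t))_t$. Then $e_N=0$ and, by $(H1)$,
\begin{equation}\label{eq lip}
\|u_t(\xi)-u_t(\xi')\|\le2\Lambda\|\xi-\xi'\|,\qquad\|u_t(\xi)\|\le R_0+2\Lambda\|\xi\|.
\end{equation}
The constants $C$ and $c$ are positive and may depend on the data, including $T$. They never depend on $N$, $J$, $\pi$, $k$ or $\xi$.

\section{Convergence Analysis}\label{se conv}

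\subsection{The error for a generic local solver}\label{subse generic}

Start from $\xi$ at time $r_k$ and apply the first line of \eqref{eq algo} successively on $\pi^k,\dots,\pi^{N-1}$, each time from the endpoint just reached. Let $\mathtt P^\star_k(\xi)$ be the maximal modulus of the resulting path. Set $m_k(\xi)=\|\mathtt P^\star_k(\xi)\|$ and $m_N(\xi)=\|\xi\|$. By construction,
\begin{equation}\label{eq m}
\|\xi\|\le\|X^0\|_*\le m_k(\xi),\qquad m_{k+1}(X^0_{r_{k+1}})\le m_k(\xi).
\end{equation}

Let $\cD^1,\cD^2\ge0$ measure the discretization error, and put $\cD(R)=\cD^1+\cD^2(1+R^\alpha)$. In the following conditions, $(\bar X,\bar Y)=\tsol{k}(\fX,\eta,f)$ with $\fX_{r_k}=\xi$, and $\tau=\|\eta-u_{r_{k+1}}(\bar X_{r_{k+1}})\|$. The pair $(\bar X',\bar Y')$ is any other output started at $\xi$, with driver $f$ or $0$.
\begin{align*}
(A1)\quad&\|\bar Y-u(\bar X)\|_*\le e^{\Lambda\delta}\tau+\Lambda\|\bar X-\fX\|_*+\cD(\|\xi\|),\\
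(A2)\quad&\|\bar X-\bar X'\|_*\le\Lambda\delta\|\bar Y-\bar Y'\|_*,\\
(A3)\quad&\tau^\alpha\le\Lambda\tau,\\
(A4)\quad&\|\mathtt P^\star_k(\xi)-\mathtt P^\star_k(\xi')\|\le\Lambda\|\xi-\xi'\|,\\
(A5)\quad&m_k(\xi)\le\Lambda(1+\|\xi\|).
\end{align*}
These are the conditions of \cite[Section~3.1]{CCD}, with $(A1)$ marginally weakened. We use $(A1)$--$(A3)$ only for inputs that occur in \eqref{eq algo}.

\begin{theorem}\label{th main}
Assume $(H0)$--$(H1)$ and $(A1)$--$(A5)$. Let $C_\Lambda=240\Lambda^4$ and suppose that $\bd:=C_\Lambda\delta<1$. If $\alpha=1$, suppose also that, for some $\beta\ge1$,
\begin{equation}\label{eq small}
(J-1)\bigl(\Lambda\bd^J+e^{\beta\bd}\cD^2\bigr)\frac{e^{\beta C_\Lambda T}}{e^{\beta\bd}-1}\le1.
\end{equation}
Then, for all $k\le N$ and $\xi\in L^{2\alpha}(\cF_{r_k})$,
\begin{equation}\label{eq main}
e_k(\xi)\le C\bd^{J-1}\bigl(1+\|\xi\|\bigr)+C(N-k)\Bigl(\cD^1+\cD^2\bigl(1+\|\xi\|^\alpha\bigr)\Bigr).
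\end{equation}
\end{theorem}

\begin{remark}\label{re beta}
Since $1+\|\xi\|\le2(1+\|\xi\|^\alpha)$, \eqref{eq main} implies the bound of \cite[Theorem~7]{CCD}. There, \eqref{eq small} is assumed for every $\alpha$, with $\beta\ge\mathfrak B(\bd)$ for some continuous function $\mathfrak B$. We may take $\mathfrak B\equiv1$. The printed statement adds that $\mathfrak B(0)=0$. This is a slip: the last condition on $\beta$ in the original proof forces $\beta\ge5$, and Section \ref{subse beta} shows that the statement with $\mathfrak B(0)=0$ is false for $\alpha=1$. For $\alpha>1$, Theorem \ref{th main} needs no condition on $\beta$.
\end{remark}

The theorem rests on the next proposition, which uses neither $(A3)$ nor \eqref{eq small}. Put
\[
q=30\Lambda^3\delta,\qquad A=e^{qN}=e^{30\Lambda^3T},\qquad\Theta_k(R)=(N-k)A^3\bigl(\bd^JAR+\cD(AR)\bigr).
\]
Note that $\bd=8\Lambda q$, so that $\bd<1$ implies $q<1/8$.

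\begin{proposition}\label{pr ball}
Assume $(H1)$, $(A1)$, $(A2)$, $(A4)$ and $\bd<1$. Let $k<N$ and $R\ge R_0$. If $J=1$ or $\Theta_k(R)\le5R$, then $e_k(\xi)\le\Theta_k(R)$ whenever $m_k(\xi)\le R$.
\end{proposition}

\begin{proof}
\textit{First Step: one iteration.} With the notation of \eqref{eq algo}, let
\[
\Delta_j=\|Y^j-u(X^j)\|_*,\qquad\tau_j=\|Y^j_{r_{k+1}}-u_{r_{k+1}}(X^j_{r_{k+1}})\|.
\]
In particular, $e_k(\xi)\le\Delta_J$. By $(A2)$ and \eqref{eq lip}, $\|X^i-X^j\|_*\le\Lambda\delta(\Delta_i+\Delta_j+2\Lambda\|X^i-X^j\|_*)$. As $2\Lambda^2\delta\le1/2$,
\begin{equation}\label{eq dX}
\|X^i-X^j\|_*\le2\Lambda\delta(\Delta_i+\Delta_j),\qquad0\le i,j\le J.
\end{equation}
For $j\ge1$, set $w_j=\min\{\tau_j,e_{k+1}(X^{j-1}_{r_{k+1}})\}$. By \eqref{eq algo} and \eqref{eq lip}, $\tau_j\le w_j+2\Lambda\|X^j-X^{j-1}\|_*$. Inserting this in $(A1)$, and using $e^{\Lambda\delta}\le2$ and \eqref{eq dX}, we get
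\[
\Delta_j\le e^{\Lambda\delta}w_j+10\Lambda^2\delta(\Delta_j+\Delta_{j-1})+\cD(\|\xi\|).
\]
Since $10\Lambda^2\delta\le q/3$ and $(1-q/3)^{-1}\le e^{2q/3}\le2$, it follows that
\begin{equation}\label{eq local}
\Delta_j\le q\Delta_{j-1}+e^q\bigl(w_j+\cD(\|\xi\|)\bigr).
\end{equation}

\textit{Second Step: one level.} Let $E_k(R)=\sup\{e_k(\xi):m_k(\xi)\le R\}$ and $S=E_{k+1}(e^qR)+\cD(R)$. We claim that, for any $k<N$ and $R\ge R_0$,
\begin{equation}\label{eq level}
E_k(R)\le\bd^JR+e^{3q}S\qquad\text{if $J=1$ or $S\le5R$.}
\end{equation}
Let $m_k(\xi)\le R$. As $Y^0=0$, \eqref{eq lip} and \eqref{eq m} give $\Delta_0\le3\Lambda R$. Suppose that $\Delta_{j-1}\le10\Lambda R$. By \eqref{eq m}, $(A4)$ and \eqref{eq dX},
\[
m_{k+1}\bigl(X^{j-1}_{r_{k+1}}\bigr)\le R+\Lambda\|X^{j-1}-X^0\|_*\le(1+26\Lambda^3\delta)R\le e^qR.
\]
Hence $w_j\le E_{k+1}(e^qR)$, and \eqref{eq local} yields
\[
\Delta_j\le q\Delta_{j-1}+e^qS.
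\]
This applies to $j=1$. If $S\le5R$, it gives $\Delta_j\le(10\Lambda/8+5e^{1/8})R\le10\Lambda R$, so by induction it applies to every $j$. In both cases, $\Delta_J\le3\Lambda q^JR+e^qS/(1-q)$. This proves \eqref{eq level}, because $3\Lambda q^J\le\bd^J$ and $(1-q)^{-1}\le e^{2q}$.

\smallskip
\textit{Third Step: all levels.} Let $\varepsilon=\bd^JAR+\cD(AR)$ and $R_{[\ell]}=e^{q(\ell-k)}R\in[R,AR]$ for $k\le\ell\le N$. We show by backward induction that
\[
E_\ell(R_{[\ell]})\le(N-\ell)e^{3q(N-\ell)}\varepsilon.
\]
This is clear for $\ell=N$. If it holds for $\ell+1$, then $E_{\ell+1}(R_{[\ell+1]})+\cD(R_{[\ell]})\le\Theta_k(R)$. So \eqref{eq level} applies at level $\ell$ with radius $R_{[\ell]}$, and gives $E_\ell(R_{[\ell]})\le e^{3q}(E_{\ell+1}(R_{[\ell+1]})+\varepsilon)$. This completes the induction, and $\ell=k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
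We may assume that $k<N$.

\textit{First Case: $\alpha>1$ or $J=1$.} Take $R=R_0+m_k(\xi)$. By $(A5)$ and $N\bd=C_\Lambda T$, the quantity $\Theta_k(R)$ is bounded by the right-hand side of \eqref{eq main}. We are thus done if Proposition \ref{pr ball} applies. Otherwise, $\alpha>1$ and $\Theta_k(R)>5R$, and a crude bound is enough. Indeed, $(A3)$ gives $w_j\le\tau_j\le\Lambda^{1/(\alpha-1)}$, so that, by \eqref{eq local},
\[
e_k(\xi)\le\Delta_0+e^{3q}\bigl(\Lambda^{1/(\alpha-1)}+\cD(R)\bigr)\le C\bigl(R+\cD(R)\bigr)\le C\Theta_k(R).
\]

\textit{Second Case: $\alpha=1$ and $J\ge2$.} Let $x=\beta C_\Lambda T=N\beta\bd$. By convexity, $e^{x/N}-1\le(2/N)e^{x/2}$. Also, $e^{x/2}\ge A^4$ because $\beta\ge1$. Hence \eqref{eq small} implies
\begin{equation}\label{eq gamma}
\gamma:=(N-k)A^4\bigl(\bd^J+2\cD^2\bigr)\le4.
\end{equation}
Put $B=(N-k)A^3\cD^1$ and take $R=R_0+m_k(\xi)+B$. Then $\Theta_k(R)\le\gamma R+B\le5R$, and Proposition \ref{pr ball} gives
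\[
e_k(\xi)\le\gamma\bigl(R_0+m_k(\xi)\bigr)+5B.
\]
We conclude with $(A5)$ and $N\bd=C_\Lambda T$.
\end{proof}

\subsection{The error for the implemented scheme}

We now take the local solver of Example \ref{ex tree}, under $(H0)$--$(H1)$ and with $4\Lambda\delta\le1$. Conditions $(A2)$, $(A4)$ and $(A5)$ only concern the Euler scheme \eqref{eq forward}. They hold, with a larger $\Lambda$, by Lemma \ref{le forward} in the appendix. It remains to check $(A1)$.

\begin{lemma}[Stability]\label{le stab}
Let $(X,Y)$ and $(X',Y')$ be pairs of processes on $\pi^k$, with $\rho_i(X,Y)=0$ for every step $i$ of $\pi^k$. Then
\[
\|Y-Y'\|_*\le e^{C\delta}\Bigl(\|Y_{r_{k+1}}-Y'_{r_{k+1}}\|+C\delta\|X-X'\|_*+\sum_i\|\rho_i(X',Y')\|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $y_i=Y_{t_i}-Y'_{t_i}$. Conditionally on $\cF_{t_i}$, the constant $1$ and the coordinates of $\varpi_i$ are orthonormal. The Cauchy--Schwarz and Bessel inequalities thus give
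\[
\bigl|\E_{t_i}[y_{i+1}]\bigr|+\Lambda h_i^{1/2}\bigl|\E_{t_i}[y_{i+1}\varpi_i]\bigr|\le(1+\Lambda^2h_i)^{1/2}\,\E_{t_i}\bigl[|y_{i+1}|^2\bigr]^{1/2}.
\]
By Jensen's inequality, the last factor has $L^{2\alpha}$ norm at most $\|y_{i+1}\|$. Subtracting the two residuals and using $(H0)$, we obtain
\[
(1-2\Lambda h_i)\|y_i\|\le(1+\Lambda^2h_i)^{1/2}\|y_{i+1}\|+2\Lambda h_i\|X-X'\|_*+\|\rho_i(X',Y')\|.
\]
The result follows by iteration.
\end{proof}

Given $\xi\in L^{2\alpha}(\cF_{r_k})$, define the \emph{reference pair} $(\hat X,\hat Y)$ on $\pi^k$ by running \eqref{eq forward} from $\xi$ with the feedback $\hat Y=u(\hat X)$. By Lemma \ref{le forward}, $\|\hat X\|_*\le C(1+\|\xi\|)$.

\begin{lemma}[Consistency]\label{le cons}
For every step $i$ of $\pi^k$, $\|\rho_i(\hat X,\hat Y)\|\le Ch_i^{3/2}(1+\|\xi\|^\alpha)$.
\end{lemma}

\begin{proof}
Write $t,h,\varpi$ for $t_i,h_i,\varpi_i$, and let $O(\epsilon)$ denote a random variable of norm at most $C\epsilon(1+\|\xi\|^\alpha)$. Let $b_0$ and $\sigma_0$ be the coefficients in this step of \eqref{eq forward}. For $0\le s\le\sqrt h$, set
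\begin{gather*}
\chi_s=\hat X_t+s^2b_0,\qquad X_s=\chi_s+s\sigma_0\varpi,\qquad\mu_s=[X_s],\\
Y_s=\cU(t+s^2,X_s,\mu_s),\qquad Z_s=\sigma^\dagger(X_s,\mu_s)\,\partial_x\cU(t+s^2,X_s,\mu_s).
\end{gather*}
Thus $\chi_s$ is $\cF_t$-measurable, and $(X_s,Y_s)$ joins $(\hat X_t,\hat Y_t)$ to $(\hat X_{t+h},\hat Y_{t+h})$. Denote by $b_s,a_s,f_s$ the coefficients evaluated at $(X_s,Y_s,Z_s)$ and at the corresponding laws. By $(H0)$, \eqref{eq H1a} and \eqref{eq H1b},
\begin{equation}\label{eq incr}
X_s-X_0,\quad Y_s-Y_0,\quad Z_s-Z_0,\quad b_s-b_0,\quad a_s-a_0,\quad f_s-f_0\quad\text{are all }O(\sqrt h).
\end{equation}
We have to prove that $\E_t[Y_{\sqrt h}]-Y_0=-hf_0+O(h^{3/2})$, and that the $z$-argument of $f$ in $\rho_i$ is $Z_0+O(\sqrt h)$.

\smallskip
\textit{First Step: the $z$-argument.} Expand $\cU(t+h,\cdot,\mu_{\sqrt h})$ to first order at $\chi_{\sqrt h}$. By \eqref{eq H1b}, the remainder is bounded by $Ch$. Using \eqref{eq H1a} and \eqref{eq H1b} once more, we get
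\[
h^{-1/2}\E_t[Y_{\sqrt h}\,\varpi]=\sigma_0^\dagger\,\partial_x\cU(t+h,\chi_{\sqrt h},\mu_{\sqrt h})+O(\sqrt h)=Z_0+O(\sqrt h).
\]

\textit{Second Step: the conditional mean.} For a $C^1$ vector field $\phi$ on $\R^d$, let
\[
G_s(\phi)=\phi(X_s)\cdot\sigma_0\varpi-s\,\Tr[D\phi(X_s)a_s]+2s\,\phi(X_s)\cdot(b_0-b_s).
\]
Differentiate $Y_s$ by the chain rule for the lift of $\cU$, with $\frac{\ud}{\ud s}X_s=2sb_0+\sigma_0\varpi$. Then eliminate $\partial_t\cU$ by means of \eqref{eq pde} at $(t+s^2,X_s,\mu_s)$. This gives
\begin{equation}\label{eq chain}
\frac{\ud Y_s}{\ud s}=-2sf_s+G_s(\phi^0)+\E\bigl[G_s(\phi^1_x)\bigr]\Big|_{x=X_s},
\end{equation}
where $\phi^0=\partial_x\cU(t+s^2,\cdot,\mu_s)$ and $\phi^1_x=\partial_\mu\cU(t+s^2,x,\mu_s)(\cdot)$.

Let $L$ be an $\cF_t$-measurable Lipschitz constant for $D\phi$ on the ball of centre $\chi_s$ and radius $\Lambda^2$, which contains $X_s$. Expand $\phi$ at $\chi_s$. As $\varpi$ is centred with identity covariance,
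\[
\bigl|\E_t[\phi(X_s)\cdot\sigma_0\varpi]-s\,\Tr[D\phi(\chi_s)a_0]\bigr|\le CLs^2.
\]
Since also $|D\phi(X_s)-D\phi(\chi_s)|\le CLs$, we obtain
\begin{equation}\label{eq G}
\bigl|\E_t[G_s(\phi)]\bigr|\le CLs^2+Cs\,\E_t\bigl[|D\phi(X_s)|\,|a_s-a_0|+|\phi(X_s)|\,|b_s-b_0|\bigr].
\end{equation}
We apply this twice.
\begin{itemize}
\item For $\phi=\phi^0$, the quantities $|\phi|$, $|D\phi|$ and $L$ are at most $\Lambda$ by \eqref{eq H1b} and \eqref{eq H1c}. So $\E_t[G_s(\phi^0)]=O(h)$ by \eqref{eq incr}.
\item For $\phi=\phi^1_x$, \eqref{eq H1d} allows $L=C(1+|\chi_s|^\alpha+\|X_s\|_2^\alpha)$, whence $\E[L]\le C(1+\|\xi\|^\alpha)$. By \eqref{eq H1b}, $\phi(X_s)$ and $D\phi(X_s)$ have $L^2$ norm at most $\Lambda$. Taking expectations in \eqref{eq G}, and using the Cauchy--Schwarz inequality and \eqref{eq incr}, we get $|\E[G_s(\phi^1_x)]|\le Ch(1+\|\xi\|^\alpha)$, uniformly in $x$.
\end{itemize}
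Here $\E_t$ is a finite average over the values of $\varpi$, so it commutes with differentiation. Hence \eqref{eq chain} and \eqref{eq incr} yield $\frac{\ud}{\ud s}\E_t[Y_s]=-2sf_0+O(h)$. Integrating over $[0,\sqrt h]$ completes the proof.
\end{proof}

\begin{lemma}\label{le A1}
For $\delta\le c$, condition $(A1)$ holds with a larger $\Lambda$, $\cD^1=0$ and $\cD^2=C\delta|\pi|^{1/2}$.
\end{lemma}

\begin{proof}
Let $M=\|\bar Y-\hat Y\|_*$. Lemmas \ref{le stab} and \ref{le cons} give
\[
M\le e^{C\delta}\Bigl(\|\eta-u_{r_{k+1}}(\hat X_{r_{k+1}})\|+C\delta\|\fX-\hat X\|_*+C\delta|\pi|^{1/2}(1+\|\xi\|^\alpha)\Bigr).
\]
By Lemma \ref{le forward}, $\|\bar X-\hat X\|_*\le C\delta M$. Replacing $\hat X$ by $\bar X$ on the right-hand side therefore costs at most $C\delta M$, which is absorbed by the left-hand side for $\delta\le c$. Finally, $\|\bar Y-u(\bar X)\|_*\le(1+C\delta)M$ by \eqref{eq lip}.
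\end{proof}

\begin{corollary}\label{co tree}
Assume $(H0)$--$(H1)$ and use the local solver of Example \ref{ex tree}. There are constants $C,c>0$ such that, for $\delta\le c$, $J\ge1$, $k\le N$ and $\xi\in L^{2\alpha}(\cF_{r_k})$,
\begin{equation}\label{eq tree}
e_k(\xi)\le C\Bigl((C\delta)^{J-1}\bigl(1+\|\xi\|\bigr)+|\pi|^{1/2}\bigl(1+\|\xi\|^\alpha\bigr)\Bigr)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha=1$;
\item[(b)] $g$ and $f(\cdot,0,0,[\cdot,0])$ are bounded;
\item[(c)] $|\pi|^{1/2}(1+\|\xi\|)^{\alpha-1}\le c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Enlarge $\Lambda$ so that $(A1)$, $(A2)$, $(A4)$ and $(A5)$ hold, and take $c$ small enough that $\bd<1$. Let $k<N$ and $R=R_0+m_k(\xi)\le C(1+\|\xi\|)$. As $N\cD^2\le C|\pi|^{1/2}$,
\[
\Theta_k(R)\le C\bigl(\bd^{J-1}R+|\pi|^{1/2}R^\alpha\bigr).
\]
It is thus enough to show that $e_k(\xi)\le C\Theta_k(R)$. By Proposition \ref{pr ball}, we need only consider $J\ge2$ and $\Theta_k(R)>5R$. For $c$ small, the last display rules this out in case (c), and also in case (a) because $|\pi|\le\delta$.

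In case (b), Lemma \ref{le stab} with $(X',Y')=(\fX,0)$ gives $\|\bar Y\|_*\le e^{C\delta}(\|\eta\|+C\delta)$. By backward induction on the level, $\|\sol{k}(\xi)\|\le C$ for all $k$ and $\xi$. With \eqref{eq lip}, we get $e_k(\xi)\le CR\le C\Theta_k(R)$.
\end{proof}

\begin{remark}\label{re xi}
Cases (a) and (b) are the two settings treated in \cite{CCD}. Since $|\pi|\le\delta$, case (c) covers any given $\xi$ once $\delta$ is small. The bound in \cite[Corollary~11]{CCD} is printed as
\[
C\bigl((C\delta)^{J-1}+|\pi|^{1/2}\delta^{-1}(1+\|\xi\|)\bigr),
\]
where $C$ is only required to be independent of the discretization parameters. In this sense it follows from \eqref{eq tree}. We do not claim the printed form with $C$ uniform in $\xi$. Nor does that follow from \cite[Theorem~7]{CCD}, which puts the factor $1+\|\xi\|^\alpha$ on both terms.
\end{remark}

\begin{remark}[No discretization]
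The same argument covers the ideal recursion of \cite[Theorem~5]{CCD}, in which the local equations are solved exactly. Replace $\pi^k$ by $[r_k,r_{k+1}]$ and work in $L^2$. Lemmas \ref{le stab} and \ref{le forward} become the usual Lipschitz estimates for BSDEs and SDEs, the first with $C\sqrt\delta$ in front of $\|X-X'\|_*$. The solution of \eqref{eq fbsde} is a reference pair with no residual, so the proof of Lemma \ref{le A1} gives $(A1)$ with $\cD=0$. Enlarge $\Lambda$ accordingly, and so that $\Lambda\ge R_0$. Under \eqref{eq small} with $\beta\ge1$, Proposition \ref{pr ball} and \eqref{eq gamma} give
\[
e_k(\xi)\le NA^4\bd^J\bigl(R_0+m_k(\xi)\bigr)\le\Lambda\frac{e^{\beta C_\Lambda T}}{\beta}\,\bd^{J-1}\bigl(1+m_k(\xi)\bigr),
\]
where we used $xe^{x/2}\le e^x$ for $x=\beta C_\Lambda T$.
\end{remark}

\section{Appendix}

\subsection{Estimates for the forward scheme}

\begin{lemma}\label{le forward}
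Let $X$ and $X'$ solve \eqref{eq forward} on $\pi\cap[r,r']$, where $r,r'\in\pi$, with initial values $\xi,\xi'$ and inputs $Y,Y'$. Then
\[
\bigl\|\max_t|X_t-X'_t|\bigr\|\le C\Bigl(\|\xi-\xi'\|+(r'-r)\max_t\|Y_t-Y'_t\|\Bigr).
\]
If $Y=0$ or $Y=u(X)$, then $\|\max_t|X_t|\|\le C(1+\|\xi\|)$.
\end{lemma}

\begin{proof}
Let $\varphi_\ell=\|\max_{t\le t_\ell}|X_t-X'_t|\|$. Apply the triangle inequality to the drift. To the martingale part, apply the Burkholder--Davis--Gundy inequality and then the triangle inequality in $L^\alpha$. This gives
\[
\varphi_\ell\le\|\xi-\xi'\|+C\sum_{i<\ell}h_i\bigl(\|Y_{t_i}-Y'_{t_i}\|+\varphi_i\bigr)+C\Bigl(\sum_{i<\ell}h_i\varphi_i^2\Bigr)^{1/2},
\]
the sums being over $t_i\ge r$. Squaring and using the discrete Gronwall lemma proves the first claim. For the second, let $\varphi_\ell=\|\max_{t\le t_\ell}|X_t|\|$. As $\sigma$ is bounded, the same inequalities and \eqref{eq lip} give $\varphi_\ell\le\|\xi\|+C+C\sum_{i<\ell}h_i\varphi_i$, and Gronwall's lemma applies again.
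\end{proof}

\subsection{The range of $\beta$}\label{subse beta}

We show that, whatever the choice of $C_\Lambda$, the condition $\beta\ge1$ in Theorem \ref{th main} cannot be replaced by $\beta\ge\mathfrak B(\bd)$ with $\mathfrak B$ continuous and $\mathfrak B(0)=0$.

Take $d=1$, $T=12$, $b=y$, $f=z$ and $\sigma=g=0$. Then $\cU=0$, and $(H0)$--$(H1)$ hold with $\Lambda=\alpha=1$. Let $\pi=\{r_0,\dots,r_N\}$, $J=2$ and $\kappa=1/36$. Consider the local solver
\[
\bar Y_{r_k}=\E_{r_k}[\eta]+\kappa\delta\xi,\qquad\bar X_{r_{k+1}}=\xi+\delta\bar Y_{r_k},
\]
where the term $\kappa\delta\xi$ is omitted when the driver is $0$. It satisfies $(A1)$--$(A5)$ with $\cD^1=0$ and $\cD^2=\kappa|\pi|$. From \eqref{eq algo}, $\sol{k}(\xi)=\theta_k\xi$, with $\theta_N=0$ and
\[
\theta_k=\theta_{k+1}+\delta\bigl(\kappa+\theta_{k+1}^2\bigr)+\kappa\delta^2\theta_{k+1}.
\]
This sequence increases as $k$ decreases, and it dominates the Euler scheme for $\theta'=\kappa+\theta^2$, $\theta(0)=0$. The solution $\frac16\tan(t/6)$ of this equation explodes before time $T$. Hence $e_0(1)=\theta_0\to\infty$ as $N\to\infty$, while the right-hand side of \eqref{eq main} stays bounded.

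On the other hand, for $\beta=1/(C_\Lambda T)$, the left-hand side of \eqref{eq small} tends to $e\kappa T=e/3<1$, and $\beta\ge\mathfrak B(\bd)$ for $N$ large.

\begin{thebibliography}{99}

\bibitem{Angiuli}
A. Angiuli, C. V. Graves, H. Li, J.-F. Chassagneux, F. Delarue and R. Carmona,
\emph{CEMRACS 2017: Numerical probabilistic approach to MFG},
ESAIM Proc. Surveys 65 (2019), 84--113.

\bibitem{ASJ}
F. J. P. Antunes, Y. F. Saporito and S. Jaimungal,
\emph{Deep learning and elicitability for McKean-Vlasov FBSDEs with common noise},
arXiv:2512.14967.

\bibitem{BZ}
C. Bender and J. Zhang,
\emph{Time discretization and Markovian iteration for coupled FBSDEs},
Ann. Appl. Probab. 18 (2008), 143--177.

\bibitem{CD}
R. Carmona and F. Delarue,
\emph{Probabilistic Theory of Mean Field Games with Applications I},
Springer, 2018.

\bibitem{Cha}
J.-F. Chassagneux,
\emph{Linear multi-step schemes for BSDEs},
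arXiv:1306.5548.

\bibitem{CCD15}
J.-F. Chassagneux, D. Crisan and F. Delarue,
\emph{A probabilistic approach to classical solutions of the master equation for large population equilibria},
arXiv:1411.3009.

\bibitem{CCD}
J.-F. Chassagneux, D. Crisan and F. Delarue,
\emph{Numerical method for FBSDEs of McKean-Vlasov type},
Ann. Appl. Probab. 29 (2019), 1640--1684; arXiv:1703.02007.

\bibitem{DM06}
F. Delarue and S. Menozzi,
\emph{A forward-backward stochastic algorithm for quasi-linear PDEs},
Ann. Appl. Probab. 16 (2006), 140--184.

\bibitem{GL}
E. Gobet and C. Labart,
\emph{Error expansion for the discretization of backward stochastic differential equations},
Stochastic Process. Appl. 117 (2007), 803--829.

\bibitem{MO}
A. R. M\'esz\'aros and Y. A. P. Osborne,
\emph{Numerical analysis of first-order mean field games under displacement monotonicity},
arXiv:2606.26853.

\bibitem{RSZ}
C. Reisinger, W. Stockinger and Y. Zhang,
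\emph{A posteriori error estimates for fully coupled McKean-Vlasov forward-backward SDEs},
arXiv:2007.07731.

\end{thebibliography}

\end{document}
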